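\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\diam}{\operatorname{diam}}

\title{Short proofs for the maximum diameter of $k$-colorable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czabarka, Singgih and Sz\'ekely [arXiv:2009.02611] proved that a connected $3$-colorable graph with $n$ vertices and
minimum degree at least $\delta$ has diameter at most $\frac{57n}{23\delta}+O(1)$. Czabarka, Smith and Sz\'ekely
improved this to $\frac{7n}{3\delta}-1$. Both proofs first transform the graph into a canonical form.
We prove the stronger bound in about a page, by a telescoping sum over the distance layers of the original graph.
We also obtain the bound $\left(3-\frac{1}{k-1}\right)\frac{n}{\delta}-1$ for $k$-colorable graphs in a few lines,
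and shorten the verification of the known counterexamples to a conjecture of Erd\H{o}s, Pach, Pollack and Tuza.
\end{abstract}
\maketitle

\section{Introduction}

A connected graph of order $n$ and minimum degree $\delta\ge 2$ has diameter at most $\frac{3n}{\delta+1}+O(1)$,
see \cite{EPPT,Moon}. The standard extremal examples contain large cliques, and Erd\H{o}s, Pach, Pollack and Tuza
predicted how much is gained when such cliques are forbidden:

\begin{conjecture}[\cite{EPPT}]\label{con:EPPT}
Fix integers $r,\delta\ge 2$. For connected graphs $G$ with minimum degree $\delta$ and order $n\to\infty$:
\begin{enumerate}[label={\upshape (\roman*)}]
\item\label{part:even} $\diam(G)\le \frac{2(r-1)(3r+2)}{2r^2-1}\cdot\frac{n}{\delta}+O(1)$, provided that $G$ is
$K_{2r}$-free and $(r-1)(3r+2)$ divides $\delta$;
\item $\diam(G)\le \frac{3r-1}{r}\cdot\frac{n}{\delta}+O(1)$, provided that $G$ is $K_{2r+1}$-free and $3r-1$
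divides $\delta$.
\end{enumerate}
\end{conjecture}

Czabarka, Singgih and Sz\'ekely \cite{CSS} (published in two parts, \cite{CSSa,CSSb}) disproved part~\ref{part:even}.
They proposed instead the bound $\left(3-\frac2k\right)\frac n\delta+O(1)$ for $K_{k+1}$-free graphs or, in a weaker
version, for $k$-colorable graphs. Towards the weaker version they proved two theorems.

\begin{theorem}[\cite{CSS,CSSb}]\label{th:general}
For $k\ge 3$, every connected $k$-colorable graph $G$ with $n$ vertices and all degrees at least $\delta\ge1$ satisfies
\[ \diam(G)\le\left(3-\frac{1}{k-1}\right)\frac{n}{\delta}-1. \]
\end{theorem}

The other one, their main positive result, is the bound $\diam(G)\le\frac{57n}{23\delta}+O(1)$ for $k=3$. Its proof
has three stages. Vertices are moved and recolored until the graph is the blow-up of a \emph{canonical clump graph};
inclusion-exclusion is applied to eight local patterns; and the resulting linear program is solved by computer.
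Czabarka, Smith and Sz\'ekely later reached the best possible coefficient:

\begin{theorem}[\cite{CSmS}]\label{th:main}
Every connected $3$-colorable graph $G$ with $n$ vertices and all degrees at least $\delta\ge1$ satisfies
\[ \diam(G)\le\frac{7n}{3\delta}-1. \]
In particular, as $\frac73<\frac{57}{23}$, it satisfies $\diam(G)<\frac{57n}{23\delta}$.
\end{theorem}

The proof in \cite{CSmS} is the simplest earlier one that we know. It keeps the reduction to canonical clump graphs,
adds a further normalization, divides the layers into segments of three types, and verifies a separate dual weighting
for each type. It also reproves the bound $\frac{5n}{2\delta}-1$ of Czabarka, Dankelmann and Sz\'ekely \cite{CDS} for
$4$-colorable graphs. For $k=3$ and $4\le\delta\le 8$, the exact coefficient of $n$ was found by Cambie and Jooken \cite{CJ}.

The purpose of this note is to prove Theorem~\ref{th:main}, and with it the main positive result of \cite{CSS},
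without any reduction of the graph. The complete proof consists of two observations in Section~\ref{sec:layers} and
one short lemma in Section~\ref{sec:tele}. We order the colors of a layer by frequency, and count the neighbors of a
vertex of the first color twice and those of a vertex of the second color once. The more unevenly a layer is
colored, the more this choice saves there, and the saving pays for whatever choice was made in the preceding layer.
The same argument handles $4$-colorable graphs.

The other two sections are independent of this proof and cover the remaining principal results of \cite{CSS}.
Section~\ref{sec:counter} verifies the counterexamples, which also show that $\frac73$ cannot be lowered.
Section~\ref{sec:greedy} derives Theorem~\ref{th:general} from a greedy choice of one color per layer.
No result from the literature is used in any proof.

Several ideas are borrowed. Layers, clumps and the use of weighted sums of degree inequalities (weak linear
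programming duality) are as in \cite{CSS}, where the coefficient $\frac73$ is already obtained for canonical graphs
with no monochromatic inner layer. Giving every layer the same total weight on average, and treating a two-colored
layer that lies between monochromatic ones together with its neighbors, comes from \cite{CSmS}. The dual weights in
those papers depend only on which colors are present in the layers. What is new here is that they depend on the
sizes of the color classes, in such a way that the errors telescope.

\section{Layers and Clumps}\label{sec:layers}

Let $G$ be a connected graph of order $n$, diameter $D$ and minimum degree at least $\delta\ge1$, with a fixed
proper $k$-coloring. Choose a vertex $x$ of eccentricity $D$. For every integer $i$, the \emph{layer} $L_i$ consists
of the vertices at distance $i$ from $x$, so it is nonempty exactly when $0\le i\le D$. A \emph{clump} is a
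nonempty color class of a layer, and a layer with exactly one clump is a \emph{single}. We write $\ell_i=|L_i|$, and
$\ell_i(X)$ for the number, possibly zero, of vertices of color $X$ in $L_i$.

The neighbors of a vertex of $L_i$ lie in $L_{i-1}\cup L_i\cup L_{i+1}$ and avoid its color. Hence
\begin{equation}\label{eq:deg}
\delta\le\sum_{j=i-1}^{i+1}\bigl(\ell_j-\ell_j(X)\bigr)\qquad\text{for every color $X$ that appears in $L_i$.}
\end{equation}
Moreover, a single spans no edge, and every vertex of $L_{i+1}$ has a neighbor in $L_i$ when $i\ge0$. Hence
\begin{equation}\label{eq:single}
\ell_{i-1}+\ell_{i+1}\ge\delta\quad\text{and}\quad \ell_{i+1}(X)=0\qquad\text{if $L_i$ is a single of color $X$.}
\end{equation}

\section{Counterexamples}\label{sec:counter}

The construction below is that of \cite{CSS,CSSa}. Only the rounding differs: all clump sizes are read from one
partition of $\delta$, which removes the cases according to the residue of $\delta$.

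\begin{theorem}\label{th:construction}
For all integers $k\ge3$, $\delta\ge k-1$ and $p\ge1$ there is a connected $k$-colorable graph with minimum degree
$\delta$, order $p(k\delta+k-2)+2$ and diameter $p(3k-2)-1$.
\end{theorem}

\begin{proof}
Put $q=k-1$. Write $\delta=w_1+\dots+w_q$ with positive integers that differ by at most one, arranged so that
$w_1\ge w_q\ge w_j$ for all $j\ge 2$. A \emph{block} consists of $3q+1$ layers $B_0,\dots,B_{3q}$. Each $B_{3i}$ is
one vertex, and for $0\le i<q$ the clump sizes are
\[ w_{i+1},\dots,w_q\ \text{ in } B_{3i+1},\qquad\qquad w_1,\dots,w_{i+1}\ \text{ in } B_{3i+2}. \]
Thus $P_i=B_{3i+1}\cup B_{3i+2}$ has $\delta+w_{i+1}$ vertices, and a block has $k(\delta+1)$.
Place $p$ blocks in a row, and join any two vertices of different clumps that lie in the same layer or in
consecutive layers. Two consecutive layers have at most $k$ clumps in total, so the clumps can be $k$-colored from
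left to right. Finally, wherever two blocks meet, delete one vertex from the first clump (of size $w_1$) of
$B_{3q-1}$ in the left block, and one from the first clump of $B_1$ in the right block. This deletes $2p-2$ vertices
and empties no layer, so the order and the diameter are as stated.

The vertex of each $B_{3i}$ has degree exactly $\delta$; where blocks meet, a neighbor in the other block replaces
the deleted one. Now take a vertex of $P_i$ whose clump has final size $w$. If $P_i$ lost no vertex, its degree is
$\delta+w_{i+1}-w+1\ge\delta$. Otherwise $P_i$ lost one vertex, $i\in\{0,q-1\}$, and the degree is
$\delta+w_{i+1}-w$. Here $w\le w_{i+1}$, because $w_1$ is the largest part, and $w_q$ is at least as large as each
of $w_1-1,w_2,\dots,w_q$.
\end{proof}

For $k=2r-1$ these graphs are $K_{2r}$-free and have diameter $\frac{(6r-5)n}{(2r-1)\delta+2r-3}+O(1)$. Since
\[ (6r-5)(2r^2-1)-2(r-1)(3r+2)(2r-1)=1, \]
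they exceed the bound in Conjecture~\ref{con:EPPT}\ref{part:even} as $p\to\infty$ whenever
$\delta>2(r-1)(3r+2)(2r-3)$. For $k=3$ the diameter is $\frac{7(n-2)}{3\delta+1}-1$, so no constant smaller than
$\frac73$ works for all $\delta$ in Theorem~\ref{th:main}.

\section{Greedy Choice}\label{sec:greedy}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Let $X_0$ be the color of $x$. For $i=1,\dots,D$, let $X_i$ be a most frequent color of $L_i$ among those different
from $X_{i-1}$; if no such color appears in $L_i$, put $X_i=X_{i-1}$. Either way $X_i$ appears in $L_i$ and
$\ell_i\le \ell_i(X_{i-1})+(k-1)\ell_i(X_i)$, so that
\[ \ell_i(X_{i-1})+\ell_i(X_i)\ge\frac{\ell_i}{k-1}. \]
Also $\ell_0(X_0)=\ell_0$. Summing \eqref{eq:deg} with $X=X_i$ over $0\le i\le D$ gives
\[ (D+1)\delta\le 3n-\ell_0(X_0)-\sum_{i=1}^{D}\bigl(\ell_i(X_{i-1})+\ell_i(X_i)\bigr)\le 3n-\frac{n}{k-1}. \qedhere\]
\end{proof}

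\section{Telescoping}\label{sec:tele}

\subsection{Three colors}
Let $k=3$. For every integer $i$, let $e_i=\max_X\ell_i(X)-\min_X\ell_i(X)$, where $X$ runs over all three colors,
whether or not they appear in $L_i$. Then $0\le e_i\le\ell_i$, and $e_i=\ell_i$ if $L_i$ is a single or empty. Put
\[ t_i=3\ell_{i-1}+(2\ell_i-e_i)+(2\ell_{i+1}+e_{i+1}). \]
These numbers are non-negative, and the terms $e_i$ cancel in their sum:
\begin{equation}\label{eq:sum}
\sum_{i\in\mathbb Z}t_i=7n.
\end{equation}

\begin{lemma}\label{lm:key}
For $0\le i\le D$, we have $t_i\ge3\delta$ or $t_i+t_{i+1}+t_{i+2}\ge 3\delta\cdot\min(3,D+1-i)$.
\end{lemma}

\begin{proof}
\underline{Case 1.} $L_i$ is not a single. Name the colors so that $\ell_i(X)\ge\ell_i(Y)\ge\ell_i(Z)$. Both $X$ and
$Y$ appear in $L_i$, so we may add twice \eqref{eq:deg} for $X$ to \eqref{eq:deg} for $Y$. The left side is
$3\delta$, and the layer $L_j$ contributes
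\[ 3\ell_j-2\ell_j(X)-\ell_j(Y)=2\ell_j-\ell_j(X)+\ell_j(Z) \]
to the right side. This is at most $3\ell_{i-1}$ for $j=i-1$, equal to $2\ell_i-e_i$ for $j=i$, and at most
$2\ell_{i+1}+e_{i+1}$ for $j=i+1$. Thus $t_i\ge3\delta$.

\smallskip\noindent
\underline{Case 2.} $L_i$ is a single, and $L_{i+1}$ is a single or empty. Then $e_{i+1}=\ell_{i+1}$, and
\eqref{eq:single} gives $t_i\ge3(\ell_{i-1}+\ell_{i+1})\ge3\delta$.

\smallskip\noindent
\underline{Case 3.} By \eqref{eq:single}, the only remaining possibility is that $L_i$ is a single of some color $X$,
and $L_{i+1}$ has exactly the other two colors $Y,Z$. Put $R=2(\ell_i+\ell_{i+1}+\ell_{i+2})+\ell_{i+3}$.
Using $e_i=\ell_i$ and \eqref{eq:single}, we get
\begin{align*}
t_i+t_{i+1}+t_{i+2}&=3\ell_{i-1}+5\ell_i+7\ell_{i+1}+4\ell_{i+2}+2\ell_{i+3}-e_i+e_{i+3}\\
&\ge 3(\ell_{i-1}+\ell_{i+1})+2R\ \ge\ 3\delta+2R.
\end{align*}
The degree of any vertex of $L_{i+1}$ shows that $R\ge2\delta$, which suffices if $i+1=D$.

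If $i+2\le D$, choose $y,z\in L_{i+1}$ of colors $Y,Z$, and choose $v\in L_{i+2}$, of color $X$ if possible.
A common neighbor of $y,z,v$ would have color $X$ and lie in $L_{i+1}\cup L_{i+2}$, hence in $L_{i+2}$. But then $v$
would have color $X$ too, a contradiction. So each vertex of $L_i\cup L_{i+1}\cup L_{i+2}$ is adjacent to at most two
of $y,z,v$, while a vertex of $L_{i+3}$ can be adjacent only to $v$. Therefore
$R\ge\deg(y)+\deg(z)+\deg(v)\ge3\delta$, and $t_i+t_{i+1}+t_{i+2}\ge9\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Cover $0,1,\dots,D$ from left to right by disjoint intervals: if $i$ is the first uncovered index, take $\{i\}$
when $t_i\ge3\delta$, and $\{i,i+1,i+2\}$ otherwise. By Lemma~\ref{lm:key}, the sum of the $t_j$ over each interval is
at least $3\delta$ times the number of its elements in $\{0,\dots,D\}$. As all $t_j$ are non-negative,
\eqref{eq:sum} gives $7n\ge3\delta(D+1)$.
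\end{proof}

\subsection{Four colors}
With a different telescoping term, the same three cases give the result of \cite{CDS}.

\begin{theorem}[\cite{CDS}]\label{th:four}
Every connected $4$-colorable graph $G$ with $n$ vertices and all degrees at least $\delta\ge1$ satisfies
$\diam(G)\le\frac{5n}{2\delta}-1$.
\end{theorem}

\begin{proof}
Let $f_i$ be the sum of the two largest of the four numbers $\ell_i(X)$, and now put
\[ t_i=2\ell_{i-1}+(2\ell_i-f_i)+(\ell_{i+1}+f_{i+1}). \]
Then $t_i\ge0$ and $\sum_{i\in\mathbb Z} t_i=5n$. Let $0\le i\le D$. If $L_i$ is not a single, add \eqref{eq:deg} for
its two most frequent colors. The layer $L_j$ contributes $\ell_j$ plus the number of its vertices in the other two
colors, so $t_i\ge2\delta$. If $L_i$ is a single and $L_{i+1}$ has at most two colors, then $f_{i+1}=\ell_{i+1}$, and
$t_i\ge2\delta$ by \eqref{eq:single}.

Otherwise $L_i$ is a single of color $X$, and $L_{i+1}$ has exactly the other three colors. With
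$R=3(\ell_i+\ell_{i+1}+\ell_{i+2})+\ell_{i+3}\ge 3\delta$, we have
\[ t_i+t_{i+1}+t_{i+2}=2(\ell_{i-1}+\ell_{i+1})+R+f_{i+3}\ge2\delta+R. \]
If $i+2\le D$, take three differently colored vertices of $L_{i+1}$ and one vertex of $L_{i+2}$, of color $X$ if
possible. As in Case~3 above, these four vertices have no common neighbor, and summing their degrees gives
$R\ge4\delta$. So whether $i+1=D$ or $i+2\le D$, we have $t_i+t_{i+1}+t_{i+2}\ge2\delta\cdot\min(3,D+1-i)$.
Covering $0,\dots,D$ by intervals as before yields $5n\ge2\delta(D+1)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CJ} S. Cambie, J. Jooken.
Sharp results for the Erd\H{o}s, Pach, Pollack and Tuza problem. arXiv:2502.08626 (2025).

\bibitem{CDS} \'E. Czabarka, P. Dankelmann, L. A. Sz\'ekely.
Diameter of 4-colourable graphs. \textit{European J. Combin.} \textbf{30} (2009), 1082--1089.

\bibitem{CSS} \'E. Czabarka, I. Singgih, L. A. Sz\'ekely.
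On the maximum diameter of $k$-colorable graphs. arXiv:2009.02611 (2020).

\bibitem{CSSa} \'E. Czabarka, I. Singgih, L. A. Sz\'ekely.
Counterexamples to a conjecture of Erd\H{o}s, Pach, Pollack and Tuza.
\textit{J. Combin. Theory Ser. B} \textbf{151} (2021), 38--45.

\bibitem{CSSb} \'E. Czabarka, I. Singgih, L. A. Sz\'ekely.
On the maximum diameter of $k$-colorable graphs. \textit{Electron. J. Combin.} \textbf{28}(3) (2021), P3.52.

\bibitem{CSmS} \'E. Czabarka, S. J. Smith, L. A. Sz\'ekely.
Maximum diameter of 3- and 4-colorable graphs. \textit{J. Graph Theory} \textbf{102} (2023), 262--270;
arXiv:2109.13887.

\bibitem{EPPT} P. Erd\H{o}s, J. Pach, R. Pollack, Zs. Tuza.
Radius, diameter, and minimum degree. \textit{J. Combin. Theory Ser. B} \textbf{47} (1989), 73--79.

\bibitem{Moon} J. W. Moon.
On the diameter of a graph. \textit{Michigan Math. J.} \textbf{12} (1965), 349--351.

\end{thebibliography}

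\end{document}
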